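# Breiman's conjecture without moments: the Cauchy law is the only exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiman conjectured that if the randomly weighted mean $\sum X_iY_i/\sum Y_i$ has a nondegenerate limit law for one integrable $X$, then $Y$ has a regularly varying tail. We solve this converse problem with no moment assumption. For every non-Cauchy $X$, convergence forces regular variation of $1-Ee^{-\lambda Y}$ at $0$; for Cauchy $X$ it forces nothing. We also answer a question of Letac and Piccioni: a Dirichlet curve is injective unless its base measure is Cauchy.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables. Independently, let $Y,Y_1,Y_2,\dots$ be i.i.d. and nonnegative, with $P(Y>0)>0$. Put
$$T_n=\frac{\sum_{i\le n}X_iY_i}{\sum_{i\le n}Y_i},\qquad 0/0:=0 .$$
For $0\le\beta<1$, write $Y\in D(\beta)$ if $P(Y>y)$ is regularly varying at infinity with index $-\beta$.

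### Previous results

Breiman [3] proved that $T_n$ converges in law for every integrable $X$, with some nondegenerate limit, exactly when $Y\in D(\beta)$ for some $\beta<1$. He conjectured that a nondegenerate limit for a single integrable $X$ is enough.

* Mason and Zinn [14] proved this when $E|X|^p<\infty$ for some $p>2$.
* Kevei and Mason [9] proved it when $X$ has finite variance or is attracted to a stable law of index in $(1,2)$.
* A 2026 preprint of Lenzi [11] announces the whole case $E|X|<\infty$. We know it through Pavlenkov [15], who proves subsequential versions and the slowly varying case, also for integrable $X$.

Integrability is not necessary for convergence. Kevei and Mason [8] showed that $T_n$ converges if $Y\in D(\beta)$, $0<\beta<1$, and $E|X|^{\beta+\varepsilon}<\infty$. To our knowledge, no general converse was known for $E|X|=\infty$.

### New results

Call a real random variable $\xi$ **Cauchy** if $Ee^{-iu\xi}=e^{-cu}$ for all $u\ge0$, where $\operatorname{Re}c\ge0$. Constants are included. An equivalent condition is $E(z+i\xi)^{-1}=(z+c)^{-1}$ for all large $z>0$.

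**Theorem 1.** *Let $X$ be any real random variable that is not Cauchy. Suppose that $T_n$ converges in law to a real random variable $T$.*

*(a) If $T$ is not Cauchy, then $Y\in D(\beta)$ for some $0\le\beta<1$.*

*(b) If $T$ is Cauchy, then $y\mapsto E\min(Y,y)$ is slowly varying at infinity.*

The hypothesis on $X$ cannot be weakened: if $X$ is Cauchy, then $T_n\Rightarrow X$ for every $Y$. If $E|X|<\infty$, then $E|T|<\infty$, so (a) contains Breiman's conjecture. Our proof does not use [11]. The theorem even covers non-Cauchy laws whose characteristic function equals $e^{-|u|}$ near $0$.

For the second result, let $\alpha$ be a probability on $\mathbb R^d$ with $\int\log(1+|x|)\,\alpha(dx)<\infty$. Let $\mu_t$ be the law of the mean of a Dirichlet random probability with parameter $t\alpha$, and let $\mu_0=\alpha$. Call $\alpha$ Cauchy if all its one-dimensional linear images are Cauchy.

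Cauchy laws give constant curves $t\mapsto\mu_t$ (Yamato [17]), and Lijoi and Regazzini [13] characterized them as the fixed points of the Dirichlet mean map. Letac and Piccioni [12] asked whether $\mu_s=\mu_t$ for some $s<t$ forces $\alpha$ to be Cauchy. They proved this for many particular pairs $(s,t)$.

**Theorem 2.** *If $\mu_s=\mu_t$ for some $0\le s<t$, then $\alpha$ is Cauchy.*

### Method

We start from the Poissonization idea of Bai and Tang [1, §§3.3, 4.3]. They replace an increasing random walk by a compound Poisson subordinator, and obtain joint limits of several functionals from convergence of that one subordinator.

We use this in the converse direction. Convergence of the ratio makes the Poissonized numerator and denominator jointly precompact. We show that each limit satisfies a linear equation determined by $X$ and $T$, and we solve that equation.

The equation (13) below generalizes Lamperti's formula [10]. Convolution equations with positivity were used for this problem in [9]. The averages in Section 4 adapt a truncation device from the study of convolution tails [7].

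Besides standard Fourier and Laplace analysis, we use three classical theorems.

* **Landau** [16, Ch. II]. If the Laplace transform of a positive measure on a half-line has a finite abscissa of convergence, that real point is a singularity.
* **Deny** [6]. Let $\kappa\ge0$ be a nonzero integrable function on $\mathbb R$. Every nonnegative locally integrable solution of $f=f*\kappa$ is a.e. a mixture of the real exponentials that solve this equation.
* **Corona theorem** [4]. If $f_1,f_2$ are bounded and holomorphic in a half-plane and $\inf(|f_1|+|f_2|)>0$, then $a_1f_1+a_2f_2=1$ for some bounded holomorphic $a_1,a_2$.

Powers and logarithms are principal, and $\mathbb H=\{\operatorname{Re}z>0\}$.

## 2. Poissonization and scaling limits

Assume the hypotheses of Theorem 1 and put $\varphi(u)=Ee^{-iuX}$. Let $N(t)$ be an independent unit-rate Poisson process, and set
$$U_t=\sum_{i\le N(t)}X_iY_i,\qquad V_t=\sum_{i\le N(t)}Y_i,\qquad R_t=T_{N(t)} .$$
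Then $U_t=R_tV_t$ and $R_t\Rightarrow T$. For $\lambda\in\mathbb H$ and $s\in\mathbb R$,
$$Ee^{-\lambda V_t-isU_t}=e^{-t\Psi_0(\lambda,s)},\qquad \Psi_0(\lambda,s)=E[1-e^{-\lambda Y}\varphi(sY)] .$$
Put $\Phi_0=\Psi_0(\cdot,0)$. A prime on $\Psi$ means $\partial_\lambda$. For real $\lambda>0$ we have $\operatorname{Re}\Psi_0\ge\Phi_0$ and $|\Psi_0'|\le\Phi_0'\le\Phi_0/\lambda$.

Let $r(\sigma)=\sigma\Phi_0'(\sigma)/\Phi_0(\sigma)$. We shall prove:

> $(*)$ $r(\sigma)$ converges as $\sigma\downarrow0$, and the limit is $1$ if and only if $T$ is Cauchy.

Then $\Phi_0$ is regularly varying at $0$ with index $\lim r$. Theorem 1 follows by Karamata's Tauberian theorem [2, Cor. 8.1.7].

Put
$$\omega(\theta)=E\min\{1,\theta(1+|T|)\}.$$
This function is concave and nondecreasing, and $\omega(0+)=0$. Fix $\theta_0>0$ with $\omega(\theta_0)\le1/24$. Given $\sigma_n\to0$, define for $n\ge1$
$$t_n=1/\Phi_0(\sigma_n),\qquad \Psi_n(\lambda,s)=t_n\Psi_0(\sigma_n\lambda,\sigma_ns),\qquad \Phi_n=\Psi_n(\cdot,0).$$

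**Lemma 1.** *For each $0<\theta\le\theta_0$ there is $\sigma(\theta)>0$ such that*
$$|\Psi_0(\lambda,s)-\Phi_0(\lambda)|\le12\,\omega(\theta)\Phi_0(\lambda)\qquad(0<\lambda\le\sigma(\theta),\ |s|\le\theta\lambda).\tag{1}$$
*Every sequence $\sigma_n\to0$ has a subsequence along which $\Psi_n$ converges locally uniformly on $\mathbb H\times\mathbb R$. Let $\Psi$ be the limit, $\Phi=\Psi(\cdot,0)$ and $D=\Psi-\Phi$. Then $\Phi(1)=1$, and there are $k\ge0$ and a positive measure $M$ on $[0,\infty)$ with*
$$\Phi(\lambda)=k+\int\frac{1-e^{-\lambda y}}{y}M(dy),\qquad \Psi'(\lambda,s)=\int e^{-\lambda y}\varphi(sy)M(dy).\tag{2}$$
*For $\lambda>0$, the function $e^{-D(\lambda,\cdot)}$ is an infinitely divisible characteristic function. For $|s|,|s'|\le\theta_0\lambda$,*
$$|D(\lambda,s)-D(\lambda,s')|\le12\,\omega\Big(\frac{|s-s'|}{\lambda}\Big)\Phi(\lambda),\qquad |\partial_\lambda D(\lambda,s)|\le12\,\omega\Big(\frac{|s|}{\lambda}\Big)\frac{\Phi(\lambda)}{\lambda}.\tag{3}$$

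*Proof.* Take $\lambda>0$ and $t=1/\Phi_0(\lambda)$. Put
$$\mathcal E(s)=e^{-t(\Psi_0(\lambda,s)-\Phi_0(\lambda))}=e\cdot Ee^{-\lambda V_t-isR_tV_t}.$$
Since $|1-e^{ix}|\le\min(2,|x|)$, and $2xe^{-x}$ and $x^2e^{-x}$ are at most $1$ for $x\ge0$,
$$|\mathcal E(s)-\mathcal E(s')|\le2e\,E\min\{1,|s-s'||R_t|/\lambda\},$$
$$\lambda t\,|\Psi_0'(\lambda,s)\mathcal E(s)-\Phi_0'(\lambda)|\le e\,E\min\{1,|sR_t|/\lambda\}.$$
As $\lambda\downarrow0$ we have $R_t\Rightarrow T$. So for small $\lambda$, $|\mathcal E(s)-1|\le6\omega(\theta)\le1/4$ on $|s|\le\theta\lambda$. Taking the continuous logarithm gives (1). The same two estimates give (3) for any limit.

The $\Phi_n$ are Bernstein functions with $\Phi_n(1)=1$, so a subsequence converges locally uniformly on $\mathbb H$ to a Bernstein function. Write $\Phi_n'(\lambda)=\int e^{-\lambda y}M_n(dy)$. Along the subsequence, $e^{-\lambda y}M_n(dy)$ converges weakly for each $\lambda>0$. Hence $\Psi_n'$ converges locally uniformly to the expression in (2).

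Finally, $\Psi_n(\lambda,\cdot)-\Phi_n(\lambda)$ is the exponent of a compound Poisson law. For $\lambda=1$ these laws are tight by (1), so their exponents converge locally uniformly along a further subsequence. Integrating $\Psi_n'$ from $1$ to $\lambda$ gives the convergence of $\Psi_n$. Infinite divisibility passes to the limit. ∎

We call such a $\Psi$ a **scaling limit**, and we call it **nontrivial** if $M\ne0$. For $a>0$, the rescaled function $\Psi(a\lambda,as)/\Phi(a)$ is again a scaling limit. Also
$$r(\sigma_n\lambda)\to r_\Phi(\lambda):=\lambda\Phi'(\lambda)/\Phi(\lambda).$$
Since $\operatorname{Re}D\ge0$, integrating (2) from $\lambda$ to $\infty$ gives
$$\operatorname{Re}D(\lambda,s)=D_\infty(s)+\int_{(0,\infty)}e^{-\lambda y}(1-\operatorname{Re}\varphi(sy))\frac{M(dy)}y,\qquad D_\infty\ge0 .\tag{4}$$

## 3. Localization

Fix $0<\theta\le\theta_0$ and write $\omega=\omega(\theta)$. Put
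$$F_n(\lambda)=\Psi_n(\lambda,\theta\lambda),\qquad w_n(\lambda)=\Psi_n'(\lambda,\theta\lambda),\qquad G(\theta)=E(1+i\theta T)^{-1}.$$
Let $F,w$ be the corresponding functions for $\Psi$. For every $t>0$, Fubini's theorem gives
$$\int_0^\infty te^{-tF_n}w_n\,d\lambda=E\big[(1+i\theta R_{tt_n})^{-1};V_{tt_n}>0\big]\longrightarrow G(\theta).\tag{5}$$
Since $w_n(\lambda)=E\Phi_n'(\lambda(1+i\theta X))$, we also have
$$\int_0^{\lambda}w_n=E\,\frac{\Phi_n(\lambda(1+i\theta X))}{1+i\theta X}.\tag{6}$$
The random variable in (6) is bounded in modulus by $\Phi_n(\lambda)$.

Put $\Lambda_n=\sigma(\theta)/\sigma_n$. By (1), $|\log F_n-\log\Phi_n|\le24\omega\le1$ on $(0,\Lambda_n)$.

**Lemma 2.** *Let $f$ be entire and integrable on $\mathbb R$. Suppose its Fourier transform is $C^1$, with $\hat f,\hat f'=O(e^{-\delta\xi^2})$ for some $\delta>0$. Then*
$$\mathcal A_n(f):=\int_0^{\Lambda_n}f(\log F_n)\frac{w_n}{F_n}\,d\lambda\longrightarrow G(\theta)\int_{\mathbb R}f .$$

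*Proof.* Let $\kappa(\zeta)=\exp(\zeta-e^\zeta)$. The integrand in (5) is dominated by $te^{-t\Phi_n}\Phi_n'$, and $\Phi_n(\Lambda_n)\to\infty$. Taking $t=e^{-x}$, we see that $\mathcal A_n(\kappa(\cdot-x))$ is bounded by $1$ and tends to $G(\theta)$.

We have $\hat\kappa(\xi)=\Gamma(1-i\xi)$. By Stirling's formula $\hat f/\hat\kappa$ and its derivative are in $L^2$. Hence $f=\kappa*\rho$ with $\rho\in L^1$ and $\int\rho=\int f$. This identity extends analytically to $|\operatorname{Im}\zeta|<\pi/2$. Fubini's theorem and dominated convergence finish the proof. ∎

**Lemma 3.** *If all scaling limits are trivial, then $r\to0$ and $T\overset d=X$. In particular $(*)$ holds.*

*Proof.* Every limit has $\Phi\equiv1$ and $\Psi'=0$, so $r\to0$. Letting $\lambda\to\infty$ in (3) gives $\Psi\equiv1$. Hence $\Psi_0(\sigma,\theta\sigma)\sim\Phi_0(\sigma)$ as $\sigma\downarrow0$. Since
$$|e^{-F_n}-e^{-\Phi_n}|\le e^{-\Phi_n}\min(2,|F_n-\Phi_n|),$$
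relation (5) gives $\int_0^\infty e^{-\Phi_n}w_n\to G(\theta)$.

By (6), $\int_0^\lambda w_n=\Phi_n(\lambda)v(\sigma_n\lambda)$, where $|v|\le1$ and $v(0+)=E(1+i\theta X)^{-1}$. Integration by parts yields
$$G(\theta)=\lim_n\int_0^\infty \Phi_ne^{-\Phi_n}v(\sigma_n\lambda)\,d\Phi_n(\lambda)=E(1+i\theta X)^{-1}.$$
This holds for all small $\theta$, so $T\overset d=X$. ∎

**From now on we assume that a nontrivial scaling limit exists.**

In Lemmas 4–6, $\Psi$ is a scaling limit with $\Phi'(1)\ge b>0$. The constants $C,\delta$, all implied constants, and the meaning of "small" depend only on $b$, the law of $T$, and $p$ where it occurs.

Put $J=[1/4,1/2]$ and $J_1=[1/8,3/4]$. On $[1/16,1]$ we have $1/16\le\Phi\le1$, $b\le\Phi'\le16$ and $|\Phi''|\le C$. By monotonicity, for $\lambda_0\in J$ and large $n$,
$$|\log\Phi_n(\lambda)-\log\Phi(\lambda_0)|\ge b/10\qquad(\lambda\notin J_1).\tag{7}$$
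We use the Gaussians $h_\ell(\zeta)=(\ell\sqrt\pi)^{-1}e^{-\zeta^2/\ell^2}$, $0<\ell\le1$, and the elementary fact
$$x\in\mathbb R,\quad|\zeta-x|\le|x|/4\quad\Longrightarrow\quad\operatorname{Re}\zeta^2\ge x^2/2.\tag{8}$$

**Lemma 4.** *(i) $E|T|^p<\infty$ for some $p>0$.*

*(ii) Let $L(\theta)=\frac12E\log(1+\theta^2T^2)$. If $0<p<1$ and $E|T|^p<\infty$, then for $\lambda\in J$ and small $s>0$,*
$$\operatorname{Re}D(\lambda,s)=\lambda\Phi'(\lambda)L(s/\lambda)+O(s^{p+p^2/2}).\tag{9}$$

*Proof. Step 1: the contribution of other scales.* For a real translate $h$ of $h_\ell$, put
$$\Delta_n=h(\log F_n)\frac{w_n}{F_n}-h(\log\Phi_n)\frac{\Phi_n'}{\Phi_n}.$$
By Lemma 2, $\int_0^{\Lambda_n}\Delta_n\to G(\theta)-1$, and $|G(\theta)-1|\le\omega$. Use the variable $x=\log\Phi_n(\lambda)$, and set
$$\nu_n(x)=1-\operatorname{Re}w_n/\Phi_n'\in[0,2],\qquad h^*(x)=\sup_{|\zeta-x|\le24\omega}(|h(\zeta)|+|h'(\zeta)|).$$
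Comparing $e^{-\zeta}h(\zeta)$ at $\log F_n$ and at $x$, and using $|w_n|\le\Phi_n'$, we get
$$\operatorname{Re}\Delta_n\,d\lambda=\{O(\omega)h^*(x)-h(x)\nu_n(x)\}\,dx .$$
Taking $h=h_1(\cdot-x_0)$ shows that $\limsup_n\int_{x_0}^{x_0+1}\nu_n\le C\omega$ for every real $x_0$.

Now fix $\lambda_0\in J$ and take $h=h_\ell(\cdot-\log\Phi(\lambda_0))$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $J_1$, and supported in $(1/16,1)$. We use (7) and (8), and sum the last bound over unit intervals; the bound $\nu_n\le2$ lets us pass the $\limsup$ through the sum. For small $\theta$ this gives
$$\limsup_n\Big|\operatorname{Re}\int_0^{\Lambda_n}(1-\chi)\Delta_n\Big|\le C\omega e^{-\delta/\ell^2}.$$

*Step 2: the local contribution.* Let $H'=h$ and
$$Q(\theta)=\int\chi(\lambda)\,[H(\log F(\lambda))-H(\log\Phi(\lambda))]\,\frac{d\lambda}\lambda .$$
The substitution $s=\theta\lambda$ puts all dependence on $\theta$ into $\chi$ and the first argument of $\Psi$. So $Q$ is $C^1$. Using $\int(\chi H(\log\Phi))'=0$, we find
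$$-\theta Q'(\theta)=\int\chi'\,[H(\log F)-H(\log\Phi)]\,d\lambda+\lim_n\int\chi\Delta_n .$$
The first integral is $O(\omega e^{-\delta/\ell^2})$. Step 1 therefore gives, for small $\theta$ and all $\ell\le1$,
$$E\frac{\theta^2T^2}{1+\theta^2T^2}=\theta\operatorname{Re}Q'(\theta)+O(\omega(\theta)e^{-\delta/\ell^2}).\tag{10}$$
If $\omega\le\ell$, then $\int h^*\le C/\ell$, and Taylor's formula gives
$$Q(\theta)=\int\chi\,h(\log\Phi)\,\frac{D(\lambda,\theta\lambda)}{\lambda\Phi'(\lambda)}\,d\log\Phi(\lambda)+O(\omega^2/\ell).\tag{11}$$
In particular $Q(\theta)=O(\omega(\theta))$ in this range.

*Step 3: proof of (i).* Splitting according to whether $u|T|<1$,
$$\int_\varepsilon^\theta\omega(u)\frac{du}u\le2\omega(\theta)+2\int_\varepsilon^\theta E\frac{u^2T^2}{1+u^2T^2}\,\frac{du}u .$$
Fix $\ell$ so small that the error in (10) is at most $\omega/4$. Insert (10), absorb the error into the left side, and let $\varepsilon\downarrow0$. For small $\theta$ we get
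$$\Omega(\theta):=\int_0^\theta\omega(u)\frac{du}u\le C\omega(\theta)=C\theta\Omega'(\theta).$$
Thus $\Omega(\theta)=O(\theta^{1/C})$. Since $P(|T|>1/\theta)\le\omega(\theta)\le\Omega(\theta)$, part (i) follows.

*Step 4: proof of (ii).* Now $\omega(\theta)\le C\theta^p$. Integrating (10) with $\ell$ fixed gives
$$L(\theta)=\operatorname{Re}Q(\theta)+O(\theta^pe^{-\delta/\ell^2}).$$
By (3), the quotient $D(\lambda,\theta\lambda)/(\lambda\Phi'(\lambda))$ differs from its value at $\lambda_0$ by $O(\theta^p|\lambda-\lambda_0|^p)$ on the support of $\chi$. So (11) yields
$$L(\theta)=\frac{\operatorname{Re}D(\lambda_0,\theta\lambda_0)}{\lambda_0\Phi'(\lambda_0)}+O(\theta^p\ell^p+\theta^{2p}/\ell).$$
Take $\ell=\theta^{p/2}$. ∎

By rescaling, (9) holds for every nontrivial limit and every fixed $\lambda>0$, with constants depending on both.

## 4. The case where $T$ lacks a moment of order less than one

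### Averages

Let $0\le p<1$. Let $f_0\ge0$ be continuous on $[0,\infty)$, with $\int_0^1f_0(s)s^{-q-1}ds$ finite for $q<p$ and infinite for $q>p$. Choose $\varepsilon_j\downarrow0$ with $\varepsilon_j<(1-p)/2$, and put
$$\varpi_j(s)=\min(s^{-p-\varepsilon_j},C_js^{-p+\varepsilon_j}).$$
Take $C_j$ so large that the finite number $I_j=\int_0^1f_0\varpi_j\,ds/s$ is at least $j$. Define
$$\langle f\rangle_j=I_j^{-1}\int_0^1f\varpi_j\,\frac{ds}s .$$
These averages have two properties.

* **(A1)** $\langle f_0\rangle_j=1$. If $|f(s)|\le Cs^q$ on $(0,1]$ with $q>p$, then $\langle f\rangle_j\to0$.
* **(A2)** For continuous $f\ge0$ and $y>0$, there is $\varepsilon$ with $|\varepsilon|\le\varepsilon_j$ such that
$$\langle f(y\,\cdot)\rangle_j=y^{p+\varepsilon}\Big(\langle f\rangle_j+I_j^{-1}\int_1^yf\varpi_j\frac{ds}s\Big).$$
The last term tends to $0$ locally uniformly in $y>0$. For bounded $f$ it is at most $\sup f\cdot\log_+y$.

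Both follow from two facts: $\varpi_j(s)\le s^{-p-\varepsilon_j}$, and $\varpi_j(s/y)/\varpi_j(s)$ lies between $y^{p-\varepsilon_j}$ and $y^{p+\varepsilon_j}$.

### Proof of $(*)$ when $p:=\sup\{q:E|T|^q<\infty\}<1$

Here $T$ is not Cauchy, and $p>0$ by Lemma 4(i). Use the averages with $f_0=L$. Pass to a subsequence along which $\langle1-\operatorname{Re}\varphi\rangle_j\to A\in[0,\infty]$. These choices do not involve any scaling limit.

Let $\Psi$ be any nontrivial limit. Apply (9) with a moment order $q<p$ such that $q+q^2/2>p$. By (A1) and (A2),
$$\langle\operatorname{Re}D(\lambda,\cdot)\rangle_j\to\lambda^{1-p}\Phi'(\lambda)\qquad(\lambda>0).$$
By (4), the left side is the Laplace transform of the positive measure
$$\rho_j(dy)=\langle D_\infty\rangle_j\,\delta_0(dy)+\mathbf 1_{y>0}\,\langle1-\operatorname{Re}\varphi(y\,\cdot)\rangle_j\,y^{-1}M(dy).$$
By the continuity theorem, $\rho_j$ converges vaguely on $[0,\infty)$ to a measure $\rho$ with Laplace transform $\lambda^{1-p}\Phi'(\lambda)$. Hence $M$ has the density
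$$m(y)=\frac1{\Gamma(1-p)}\int_{[0,y)}(y-x)^{-p}\rho(dx).$$
In particular $M$ charges $(0,\infty)$. Now (A2) shows that $A<\infty$ and that $\rho(dy)=Ay^{p-1}m(y)\,dy$ on $(0,\infty)$.

If $A=0$, then $\rho$ is concentrated at $0$, and $m$ is a multiple of $y^{-p}$.

If $A>0$, then $\rho(\{0\})=0$. Otherwise $m(y)\ge\delta y^{-p}$, and $\rho$ would not be locally finite. Therefore
$$m(y)=\frac A{\Gamma(1-p)}\int_0^1(1-v)^{-p}v^{p-1}m(vy)\,dv .$$
A real power $y^{-\beta}$ solves this equation exactly when $\beta<p$ and $A\Gamma(p-\beta)/\Gamma(1-\beta)=1$. There is at most one such $\beta$, because the integral is strictly increasing in $\beta$. By Deny's theorem in the variable $\log y$, $m$ is a multiple of that power. We have $\beta>0$ because $\int_1^\infty y^{-1}M(dy)<\infty$.

In both cases there is a single $\beta\in(0,p]$ such that every scaling limit, trivial or not, has
$$\Phi(\lambda)=k+(1-k)\lambda^\beta .$$
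Such functions satisfy $r_\Phi\le\beta$ and $\lambda r_\Phi'=r_\Phi(\beta-r_\Phi)$. Consequently $\limsup r\le\beta$ and
$$\sigma r'(\sigma)-r(\sigma)(\beta-r(\sigma))\to0\qquad(\sigma\downarrow0).$$
Near $0$, the function $r$ can therefore cross a given level in $(0,\beta)$ in only one direction. So $r$ converges, to a limit less than $1$. ∎

## 5. An exact equation

**In Sections 5 and 7 we assume that $E|T|^p<\infty$ for every $p<1$.**

**Lemma 5.** *For $\lambda\in J$, the function $D(\lambda,\cdot)$ is absolutely continuous on $[0,1]$, and $\int_0^1|\partial_sD(\lambda,s)|^2ds\le C$.*

*Proof.* Let $\Pi$ be the Lévy measure of $D(\lambda,\cdot)$, and let $\Pi_+$ be its image under $u\mapsto|u|$. Then
$$\operatorname{Re}D(\lambda,s)=as^2+\int(1-\cos su)\,\Pi_+(du).$$
By (3), $|D(\lambda,s)|\le C|s|^{0.98}$ for small $|s|$. The standard truncation inequalities bound $a$, $\int(1\wedge u^2)\,\Pi(du)$ and the drift coefficient by $C$. They also give
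$$\Pi_+([x,\infty))\le Cx^{-0.98}\qquad(x\ge1).$$

We next prove a local bound. We have
$$L(s/\lambda)=\int_0^\infty(1-\cos su)\,n(u)\,du,\qquad n(u)=u^{-1}Ee^{-\lambda u/|T|}\le Cu^{-1.9}.$$
Choose an even Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-1,1]$, of the form $\eta(u)=\int_0^1\cos(tu)\tilde\eta(t)\,dt$. For large $x$, put $d=x^{4/5}$ and
$$f(u)=\eta\Big(\frac{u-x}d\Big)+\eta\Big(\frac{u+x}d\Big).$$
Then
$$f(u)-f(0)=-2\int_0^1(1-\cos(tu/d))\cos(tx/d)\,\tilde\eta(t)\,dt .$$
So (9) with $p=0.9$ gives
$$\int(f-f(0))\,d\Pi_+=\lambda\Phi'(\lambda)\int_0^\infty(f-f(0))\,n\,du+O(d^{-1.3}).$$
Since $f$ is even and $\eta$ decays rapidly, $f(0)\le Cx^{-2}$ and $|f(u)-f(0)|\le Cx^{-2}(1\wedge u^2)$ for $0\le u\le x/2$. Therefore
$$\Pi_+([x,x+1])\le C(x^{-2}+dx^{-1.9}+d^{-1.3})\le Cx^{-1.04}.$$
Combining this with the tail bound,
$$\sum_{j\ge1}j^2\,\Pi_+([j,j+1))^2\le C\sum_{j\ge1}j^{0.96}\,\Pi_+([j,j+1))\le C.\tag{12}$$

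For a finite signed measure $\nu$, Plancherel's theorem applied to $\nu*\mathbf 1_{[0,1]}$ gives
$$\int_0^1|\hat\nu|^2\le C\sum_{j\in\mathbb Z}|\nu|([j,j+1))^2 .$$
Apply this to $\nu(du)=u\mathbf 1_{1<|u|<R}\,\Pi(du)$. By (12), the functions $\int_{1<|u|<R}(1-e^{isu})\,\Pi(du)$ have derivatives bounded in $L^2(0,1)$, uniformly in $R$. The same then holds for their uniform limit. The remaining terms of the Lévy–Khintchine formula have derivative bounded by $C$ on $[0,1]$. ∎

For $z\in\mathbb H$ put
$$W=z+iX,\qquad P(z)=1/E(z+iT)^{-1}.$$
The function $P$ is holomorphic, because $\operatorname{Re}E(z+iT)^{-1}>0$.

**Lemma 6.** *Let $S$ be the set of $s>0$ such that*
$$\Psi(sz,s)=P(z)\,E\frac{\Phi(sW)}W\qquad\text{for all }z\in\mathbb H.\tag{13}$$
*Then $S$ is closed in $(0,\infty)$, and $\int_{(0,1)\setminus S}s^{-2}ds\le C$.*

*Proof.* We have $|\Phi(\zeta)/\zeta|\le\Phi(\operatorname{Re}\zeta)/\operatorname{Re}\zeta$ on $\mathbb H$. So both sides of (13) are continuous in $s$ and holomorphic in $z$. Put
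$$D^*(\lambda,s)=\sup_{s'\in(0,1),\,s'\ne s}\frac{|D(\lambda,s')-D(\lambda,s)|}{|s'-s|}.$$
By Lemma 5 and the Hardy–Littlewood inequality, $\int_J\int_0^1(D^*)^2\,ds\,d\lambda\le C$.

**Claim.** There is $\varepsilon>0$ such that, if $s$ is small, $\lambda_0\in J$ and $sD^*(\lambda_0,s)\le\varepsilon$, then the equation in (13) holds at $z=\lambda_0/s$.

The claim implies the lemma. By the identity theorem, a small $s\notin S$ must have $D^*(\lambda,s)>\varepsilon/s$ for almost every $\lambda\in J$. Integrating the square of this inequality gives the stated bound.

To prove the claim, put $\theta=s/\lambda_0$ and $\zeta_0=\log F(\lambda_0)$. For $\lambda\in J_1$, change the two arguments of $\Psi$ one at a time. By (3) and the hypothesis on $D^*$,
$$F(\lambda)-F(\lambda_0)=(\Phi(\lambda)-\Phi(\lambda_0))(1+O(\omega+\varepsilon)).$$
Also $F=\Phi\cdot(1+O(\omega))$. Write $x=\log(\Phi(\lambda)/\Phi(\lambda_0))$. For small $\varepsilon$ and $s$, it follows that
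$$|\log F(\lambda)-\zeta_0-x|\le|x|/4\qquad(\lambda\in J_1).\tag{14}$$
By (7), for large $n$ the same inequality holds on $(0,\Lambda_n)\setminus J_1$, with $F_n(\lambda),\Phi_n(\lambda)$ in place of $F(\lambda),\Phi(\lambda)$.

Let $E_\ell(\zeta)=\int_0^\infty h_\ell(\zeta+v)\,dv$, so that $E_\ell(\zeta)+E_\ell(-\zeta)=1$. By (8),
$$|E_\ell(\zeta)-\mathbf 1_{x<0}|\le e^{-x^2/(2\ell^2)}\qquad\text{when }|\zeta-x|\le|x|/4 .$$
The function $f(\zeta)=e^\zeta E_\ell(\zeta-\zeta_0)$ has
$$\hat f(\xi)=(1-i\xi)^{-1}\exp\{(1-i\xi)\zeta_0+\ell^2(1-i\xi)^2/4\}.$$
Lemma 2 therefore gives
$$\int_0^{\Lambda_n}E_\ell(\log F_n-\zeta_0)\,w_n\,d\lambda\to e^{\ell^2/4}G(\theta)F(\lambda_0).$$

Compare the left side with $\int_0^{\lambda_0}w_n$. On $J_1$, first let $n\to\infty$ and then use (14). Off $J_1$, use its version for $F_n$. Since $|w_n|\le\Phi_n'$, the upper limit of the modulus of the difference is at most
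$$C\int_{\mathbb R}e^{x-x^2/(2\ell^2)}dx=O(\ell).$$
Letting $\ell\downarrow0$ gives $\int_0^{\lambda_0}w_n\to G(\theta)F(\lambda_0)$. By (6) and dominated convergence, this is (13) at $z=1/\theta$. ∎

## 6. Rigidity of complex power means

This section is independent of the preceding ones. Put $B_\gamma(x)=(x^\gamma-1)/\gamma$, with $B_0=\log$. For $\operatorname{Re}\gamma<1$ and $\operatorname{Re}x\ge0$,
$$B_\gamma(1+x)=\frac1{\Gamma(1-\gamma)}\int_0^\infty(1-e^{-xu})u^{-\gamma-1}e^{-u}du.\tag{15}$$

Let $\xi$ be a real random variable with $E|\xi|^p<\infty$ for all $0<p<1$. Let $g:(0,\infty)\to\mathbb C$ be continuous, with
$$\operatorname{Re}g(z)\ge z,\qquad g(z)-z=O(z^\varepsilon)\ \text{ as }z\to\infty,\ \text{ for every }\varepsilon>0.\tag{16}$$
Any function of the form $g(z)=\exp E\log(z+i\tau)$, with $\tau$ a real random variable, satisfies the first condition. Indeed, the logarithm maps $\{\operatorname{Re}\zeta\ge z\}$ onto the convex set $\{x+iy:|y|<\pi/2,\ x\ge\log z-\log\cos y\}$.

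Call $\gamma$, with $\operatorname{Re}\gamma<1$, a **root** of $(\xi,g)$ if
$$EB_\gamma(1+i\xi/z)=B_\gamma(g(z)/z)\qquad\text{for all }z>0 .$$
Call it a **double root** if the $\gamma$-derivatives of the two sides also agree there.

**Proposition 7.** *Suppose that one of the following holds.*

1. *There are two real roots $\beta<\beta'$.*
2. *There are roots $\beta$, $\beta+i\tau$ and $\beta-i\tau$, with $\beta,\tau$ real and $\tau\ne0$.*
3. *There is a real double root $\beta$.*

*Then $\xi$ is Cauchy, and $g(z)=z+c$ for all large $z$.*

*Proof. Step 1: a Bézout identity.* Put
$$b_\gamma(\zeta)=\frac{\Gamma(\zeta-\gamma)\Gamma(1-\beta)}{\Gamma(\zeta-\beta)\Gamma(1-\gamma)}-1 .$$
Let the family $(b_j)$ be $\{b_{\beta'}\}$ in case 1, $\{b_{\beta+i\tau},b_{\beta-i\tau}\}$ in case 2, and $\{\partial_\gamma b_\gamma|_{\gamma=\beta}\}$ in case 3.

We claim that there are $a\in(0,1)$, larger than the real parts of the given roots, and bounded holomorphic functions $a_j$ on $\operatorname{Re}\zeta>a$, such that
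$$\sum_ja_jb_j=\mathfrak b,\qquad \mathfrak b(\zeta)=\frac{\zeta-1}{\zeta+1-2a}.\tag{17}$$

*Case 1.* We have $1+b_{\beta'}(\zeta)=EB^{\zeta-1}$, where $B$ has the Beta$(1-\beta',\beta'-\beta)$ law. So the only zero of $b_{\beta'}$ in $\operatorname{Re}\zeta\ge1$ is a simple zero at $1$. By Stirling's formula, $b_{\beta'}\to-1$ at infinity in $\operatorname{Re}\zeta\ge a$. Thus for $a$ close to $1$ there is no other zero in that half-plane, and $\mathfrak b/b_{\beta'}$ is bounded.

*Case 3.* The function is
$$-(\zeta-1)\sum_{m\ge0}\frac1{(m+1-\beta)(m+\zeta-\beta)}.$$
The sum has positive real part, and the function is asymptotic to $-\log\zeta$ at infinity. Again we may divide $\mathfrak b$ by it.

*Case 2.* By Stirling's formula both functions are bounded, and at infinity
$$(1+b_{\beta+i\tau})(1+b_{\beta-i\tau})\to\frac{\Gamma(1-\beta)^2}{|\Gamma(1-\beta+i\tau)|^2}>1 .$$
So they are not simultaneously small near infinity. To find their common zeros, use
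$$\frac{|\Gamma(x+iy)|^2}{\Gamma(x)^2}=\prod_{m\ge0}\Big(1+\frac{y^2}{(x+m)^2}\Big)^{-1}\qquad(x>0).$$
This is strictly decreasing in $|y|$. For $y\ne0$ it has a positive derivative in $x$.

At a common zero, $|\Gamma(\zeta-\beta-i\tau)|=|\Gamma(\zeta-\beta+i\tau)|$. The first monotonicity forces $\zeta$ to be real. The second forces $\zeta=1$ and shows that this zero is simple. The corona theorem, applied to $b_{\beta\pm i\tau}/\mathfrak b$, gives (17).

*Step 2: a half-line norm.* Put $\nu=2-2a$ and
$$\|v\|_Z^2=\int_Z^\infty|v(z)|^2z^{2a-1}dz .$$
The Mellin transform $\tilde v(\zeta)=\int_0^\infty v(z)z^{\zeta-1}dz$, on the line $\operatorname{Re}\zeta=a$, is a multiple of an isometry for $\|\cdot\|_0$. By the Paley–Wiener theorem, the multiplier $a_j$ preserves the subspace of functions vanishing on $(Z,\infty)$. It is therefore bounded for $\|\cdot\|_Z$, with bound $\|a_j\|_\infty$ independent of $Z$.

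The multiplier $\mathfrak b$ acts by
$$v^\flat(z)=v(z)-\nu z^{\nu-1}I_v(z),\qquad I_v(z)=\int_z^\infty v(y)y^{-\nu}dy .$$
Direct expansion gives $|v^\flat|^2z^{1-\nu}=|v|^2z^{1-\nu}+\nu(z^\nu|I_v|^2)'$. By Cauchy–Schwarz, $z^\nu|I_v(z)|^2\to0$ at infinity. Hence
$$\|v^\flat\|_Z^2=\|v\|_Z^2-\nu Z^\nu|I_v(Z)|^2.\tag{18}$$

*Step 3: comparison with a Cauchy law.* For large $Z$, define
$$c=\nu Z^\nu\int_Z^\infty(g(y)-y)y^{-\nu-1}dy,\qquad u(z)=\frac{g(z)-z-c}z .$$
By (16), $\operatorname{Re}c\ge0$, $c=o(Z)$ and $\|u\|_Z<\infty$. The choice of $c$ makes $I_u(Z)=0$.

Let $f(x)=e^{-cx}-Ee^{-ix\xi}$. This function is bounded and is $O(x^p)$ for every $0<p<1$. By (15),
$$v_\gamma(z):=EB_\gamma(1+i\xi/z)-B_\gamma(1+c/z)=\frac1{\Gamma(1-\gamma)}\int_0^\infty f(x/z)x^{-\gamma-1}e^{-x}dx .$$
For $\operatorname{Re}\gamma<a$, Minkowski's inequality shows that $v_\gamma$ and $\partial_\gamma v_\gamma$ have finite $\|\cdot\|_0$ norm. Moreover
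$$\tilde v_\gamma(\zeta)=\frac{\Gamma(\zeta-\gamma)}{\Gamma(1-\gamma)}\int_0^\infty f(x)x^{-\zeta-1}dx .$$
Let $d_j$ be $v_{\beta'}-v_\beta$ in case 1, $v_{\beta\pm i\tau}-v_\beta$ in case 2, and $\partial_\gamma v_\gamma|_{\gamma=\beta}$ in case 3. Then $\tilde d_j=b_j\tilde v_\beta$. By (17) and Step 2,
$$\|v_\beta^\flat\|_Z\le C\sum_j\|d_j\|_Z,$$
with $C$ independent of $Z$.

At a root $\gamma$ we have
$$v_\gamma(z)=u(z)\int_0^1\big(1+c/z+tu(z)\big)^{\gamma-1}dt .$$
At a double root the $\gamma$-derivatives agree as well. Hence $|v_\beta-u|+\sum_j|d_j|\le o(1)|u|$ uniformly on $[Z,\infty)$, as $Z\to\infty$. Using (18) twice,
$$\|u\|_Z=\|u^\flat\|_Z\le\|v_\beta^\flat\|_Z+\|u-v_\beta\|_Z\le o(1)\|u\|_Z .$$
For large $Z$, therefore, $u$ and $v_\beta$ vanish on $(Z,\infty)$. Uniqueness of Laplace transforms gives $f=0$. ∎

## 7. Completion of the proof of Theorem 1

Put $g(z)=\exp E\log(z+iT)$. It satisfies (16), and $g'/g=1/P$. Roots now refer to the pair $(X,g)$. Let $\Psi$ be a nontrivial scaling limit, and take $z>0$.

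### Step 1: a convolution equation

Put $a_z(u)=u^{-1}\int_0^ue^{-zv}\varphi(v)\,dv$, with $a_z(0)=1$. By (2),
$$E[\Phi(sW)/W]=kEW^{-1}+s\int a_z(sy)M(dy).$$
Let $K_z^0(u)=\partial_z(P(z)a_z(u))-e^{-zu}\varphi(u)$. Differentiating (13) in $z$ gives
$$k\,\partial_z(P\,EW^{-1})+s\int K_z^0(sy)M(dy)=0\qquad(s\in S).\tag{19}$$
The kernel $K^0_z$ is continuous on $[0,\infty)$. At infinity,
$$K_z^0(u)=u^{-1}\partial_z(P\,EW^{-1})+O(e^{-zu/2}).$$
Let $s\to0$ in $S$, which is possible by Lemma 6. The second term of (19) tends to $0$ by dominated convergence. Since $P\,EW^{-1}\to1$ as $z\to\infty$, we obtain
$$k>0\quad\Longrightarrow\quad T\overset d=X.\tag{20}$$

Now put $K_z(u)=2K_z^0(2u)-K_z^0(u)$. Then $K_z(0)=P'(z)-1$, $|K_z(u)|\le C_ze^{-zu/2}$, and
$$\int K_z(sy)M(dy)=0\qquad\text{whenever }s,2s\in S.\tag{21}$$
Its Mellin transform is
$$\widetilde K_z(\gamma):=\int_0^\infty u^{-\gamma}K_z(u)\,du=\Gamma(1-\gamma)\frac{2^\gamma-1}\gamma\big[\partial_z(P\,EW^{\gamma-1})-\gamma EW^{\gamma-1}\big].\tag{22}$$
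This follows from Fubini's theorem for $0<\operatorname{Re}\gamma<1$, and by analytic continuation for all $\operatorname{Re}\gamma<1$.

Suppose that $M$ charges $(0,\infty)$. By (3) and (4), for each $0<p<1$ there is $y>0$ with
$$\int_0^1(1-\operatorname{Re}\varphi(sy))s^{-p-1}ds<\infty .$$
Thus $E|X|^p<\infty$, and Section 6 applies. In this situation:

> **(R)** Let $\gamma=0$ or $0<\operatorname{Re}\gamma<1$. If $\gamma$ is a zero of every $\widetilde K_z$, it is a root. If it is a multiple zero of every $\widetilde K_z$, it is a double root.

To see this, put
$$q=\frac{EW^{\gamma-1}}{g^{\gamma-1}g'},\qquad \Theta=z^\gamma\big[EB_\gamma(W/z)-B_\gamma(g/z)\big].$$
The bracket in (22) equals $g^\gamma\partial_zq$, and $\partial_z\Theta=g^{\gamma-1}g'(q-1)$. As $z\to\infty$ we have $q\to1$ and $\Theta\to0$, locally uniformly in $\operatorname{Re}\gamma<1$. Two integrations from infinity give (R).

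### Step 2: all nontrivial limits have the same index

Define
$$M_+(\gamma)=\int_{(1,\infty)}y^{\gamma-1}M(dy),\qquad\beta=\sup\{\gamma\le1:M_+(\gamma)<\infty\}.$$
Since $M_+(0)<\infty$, we have $\beta\in[0,1]$.

Let $u_-(s)$ and $u_+(s)$ be the parts of the integral in (21) over $[0,1]$ and $(1,\infty)$. The function $u_-$ is bounded and continuous. The function $u_+$ is $O(1/s)$ at $0$ and decays exponentially at infinity. By (21) and Lemma 6,
$$\int_0^1|u_++u_-|\,\frac{ds}s<\infty .$$
So for $\operatorname{Re}\gamma<\beta$,
$$\widetilde K_z(\gamma)M_+(\gamma)=\int_0^\infty s^{-\gamma}u_+(s)\,ds=-\int_0^1s^{-\gamma}u_-(s)\,ds+\mathcal R_z(\gamma).\tag{23}$$
Here $\mathcal R_z$ is holomorphic in $\operatorname{Re}\gamma<1$ and bounded as $\gamma\uparrow1$.

*Suppose $\beta=1$.* Multiply (23) by $1-\gamma$ and let $\gamma\uparrow1$. If $K_z(0)\ne0$, we get $M((1,\infty))=-M([0,1])$, which contradicts $M\ne0$. So $P'\equiv1$, and $T$ is Cauchy.

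*Suppose $\beta<1$.* Then $M$ charges $(1,\infty)$, and $M_+$ is singular at $\beta$ by Landau's theorem. The right side of (23) is holomorphic there. So $\widetilde K_z(\beta)=0$ for all $z$, and $\beta$ is a root. By Proposition 7 it is the only real root.

In particular some $\widetilde K_z$ is not identically zero, so the singularity of $M_+$ is a pole. Since $M_+(0)<\infty$, we get $\beta>0$.

Moreover $T$ is not Cauchy in this case. Otherwise $g(z)=z+c$ and $EW^{\beta-1}=(z+c)^{\beta-1}$. Uniqueness of Laplace transforms would then make $X$ Cauchy.

Thus $\beta\in(0,1]$ is the same for all nontrivial limits, and $\beta=1$ if and only if $T$ is Cauchy.

Finally, $T$ cannot have the law of $X$. If it did, $T$ would not be Cauchy, and $0$ would be a second real root. By (20), $k=0$ for every nontrivial limit.

### Step 3: the equation holds at every scale

Since $k=0$, each nontrivial limit satisfies $\Phi(\lambda)=O(\lambda^\gamma)$ as $\lambda\downarrow0$, for all $\gamma<\beta$. Fix $0<b<\min(\beta,\limsup r)$.

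We claim that there is $A$ with the following property. If $\sigma$ is small and $r(\sigma)\ge b$, then $r(\sigma')\ge b$ for some $\sigma'\in[\sigma/A,\sigma/2]$.

If not, there are $\sigma_n\to0$ with $r(\sigma_n)\ge b$ and $r<b$ on $[\sigma_n/n,\sigma_n/2]$. A resulting scaling limit is nontrivial and has $r_\Phi\le b$ on $(0,1/2]$. Then $\Phi(\lambda)\ge\Phi(1/2)(2\lambda)^b$ there, a contradiction.

We have $r\ge r(\sigma)/A$ on $[\sigma/A,\sigma]$, so iterating the claim gives $b_1:=\liminf r>0$. Hence every scaling limit satisfies $r_\Phi\ge b_1$.

Apply Lemma 6 to $\Psi(a\lambda,as)/\Phi(a)$, whose set $S$ is $S/a$. This gives
$$a\int_{(0,a)\setminus S}s^{-2}ds\le C,$$
with $C$ independent of $a$. Let $a\to\infty$. Since $S$ is closed, $S=(0,\infty)$.

### Step 4: the case $\beta=1$

Here $P(z)=z+c$. By (13), $\Psi(sz,s)$ is $C^1$ for $s>0$, and its $s$-derivative at fixed $z$ is
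$$(z+c)E\Phi'(sW)=(z+c)\Psi'(sz,s).$$
Thus $\partial_s\Psi=c\Psi'$, and so $\Psi(\lambda,s)=\Phi(\lambda+cs)$.

By (2), for each $s>0$ we have $\varphi(sy)=e^{-csy}$ for $M$-almost every $y$. Take rational $s$ and use continuity. Since $X$ is not Cauchy, $M((0,\infty))=0$. Hence every scaling limit has $\Phi(\lambda)=\lambda$, and $r\to1$.

### Step 5: the case $\beta<1$

No limit has $r_\Phi(1)=1$, since that would force $M=\delta_0$ and $\beta=1$. So $b_2:=\limsup r<1$. For every limit,
$$b_1\lambda^{b_1-1}\le\Phi'(\lambda)\le\lambda^{b_2-1}\qquad(\lambda\ge1).$$
In particular $M([0,y])\le e\Phi'(1/y)\le ey^{1-b_2}$ for $y\le1$. So $M(\{0\})=0$, and
$$M_-(\gamma)=\int_{(0,1]}y^{\gamma-1}M(dy)$$
converges for $\gamma>b_2$. Convergence at $\gamma<1$ implies $\Phi'(\lambda)=O(\lambda^{\gamma-1})$ at infinity. So the abscissa of convergence $\beta_-$ lies in $[b_1,b_2]$.

For $\beta_-<\operatorname{Re}\gamma<1$,
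$$\widetilde K_z(\gamma)M_-(\gamma)=\int_0^\infty s^{-\gamma}u_-(s)\,ds .$$
The right side is holomorphic in $\operatorname{Re}\gamma<1$, because $u_-=-u_+$ decays exponentially. As in Step 2, $\beta_-$ is a root and a pole of $M_-$. Hence $\beta_-=\beta$.

Let $\mu$ be the image of $y^{\beta-1}M(dy)$ under the logarithm. Since both singularities are poles,
$$\mu([-x,x])\le e\,M_+(\beta-1/x)+e\,M_-(\beta+1/x)$$
grows at most polynomially. So $\mu$ is a tempered distribution. Equation (21) reads
$$\int\kappa_z(x+x')\,\mu(dx)=0\quad(x'\in\mathbb R),\qquad\kappa_z(x)=e^{(1-\beta)x}K_z(e^x).$$
The kernel $\kappa_z$ decays exponentially in both directions, and $\hat\kappa_z(\tau)=\widetilde K_z(\beta+i\tau)$. Convolving it with a smooth bump function makes it a Schwartz function, so we may take Fourier transforms.

The support of $\hat\mu$ is symmetric because $\mu$ is real. If it contains $\tau$, then $\beta+i\tau$ and $\beta-i\tau$ are zeros of every $\widetilde K_z$. By (R) and case 2 of Proposition 7, $\tau=0$. So $\mu$ has a polynomial density.

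If that polynomial were not constant, comparing the two leading coefficients would give $\int\kappa_z=\int x\kappa_z=0$ for all $z$. Then $\beta$ would be a double root, which case 3 excludes.

Hence $M(dy)$ is a multiple of $y^{-\beta}dy$. Since $k=0$, every scaling limit has $\Phi(\lambda)=\lambda^\beta$, and $r\to\beta$. This proves $(*)$ and Theorem 1. ∎

## 8. Proof of Theorem 2

Linear images of Dirichlet means are Dirichlet means of the image measures. So we may take $d=1$. Let $X\sim\alpha$, let $Z\sim\mu_s=\mu_t$, and put $g(z)=\exp E\log(z+iX)$.

The Cifarelli–Regazzini identity [5] (see also [12]) states that
$$\int(1+i\theta x)^{-a}\mu_a(dx)=\exp\{-aE\log(1+i\theta X)\}\qquad(a>0,\ \theta\in\mathbb R).$$
Therefore, for $a\in\{s,t\}$ and $\theta>0$,
$$m_a(\theta):=EB_{-a}(1+i\theta Z)=B_{-a}(\theta g(1/\theta)).\tag{24}$$
For $a=s=0$ this holds because $Z\overset d=X$.

Put $\omega_Z(\theta)=E\min(1,\theta|Z|)$. As $\theta\downarrow0$ we have $m_t=O(\omega_Z)$ and $\theta g(1/\theta)\to1$. So (24) gives
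$$\theta g(1/\theta)-1=O(\omega_Z(\theta)),\qquad m_s(\theta)-m_t(\theta)=O(\omega_Z(\theta)^2).\tag{25}$$

Suppose that $p:=\sup\{q\ge0:E|Z|^q<\infty\}<1$. Use the averages of Section 4 with $f_0(\theta)=1-E\cos\theta Z$. Uniformly in $j$ and $x\ge1$,
$$\int_0^1\min(1,\theta x)\,\varpi_j(\theta)\frac{d\theta}\theta\le C\int_0^1(1-\cos\theta x)\,\varpi_j(\theta)\frac{d\theta}\theta .$$
Indeed, the part $\theta<1/x$ of the left side is at most $C\varpi_j(1/x)$, because $p+\varepsilon_j<(1+p)/2$. On each interval $[v/2,v]$ with $vx\ge1$, the weight $\varpi_j$ varies by a bounded factor, and the mean of $1-\cos\theta x$ is bounded below.

For $x<1$ the left side is bounded by a constant. It follows that $\langle\omega_Z\rangle_j$ is bounded. Since $\omega_Z(0+)=0$, we get $\langle\omega_Z^2\rangle_j\to0$. By (25),
$$\langle\operatorname{Re}(m_s-m_t)\rangle_j\to0 .$$

On the other hand, (15) gives
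$$\operatorname{Re}m_a(\theta)=\frac1{\Gamma(1+a)}\int_0^\infty f_0(\theta u)u^{a-1}e^{-u}du .$$
Apply (A2), with dominated convergence for $a=t$ and Fatou's lemma for $a=s$. We obtain
$$\frac{\Gamma(s+p)}{\Gamma(s+1)}\le\frac{\Gamma(t+p)}{\Gamma(t+1)},$$
where $\Gamma(0)=\infty$. This is impossible, because
$$\frac{\Gamma(a+p)}{\Gamma(a+1)}=\frac1{\Gamma(1-p)}\int_0^1v^{a+p-1}(1-v)^{-p}dv$$
is strictly decreasing in $a$.

So $Z$ has all moments of order less than $1$, and $g$ satisfies (16) by (25). By (24), $-s$ and $-t$ are distinct real roots of $(Z,g)$. Proposition 7 gives $g(z)=z+c$ for large $z$. Thus
$$E(z+iX)^{-1}=g'(z)/g(z)=(z+c)^{-1},$$
and $\alpha$ is Cauchy. ∎

## References

1. S. Bai and H. Tang, *Joint sum-max limit for a class of long-range dependent processes with heavy tails*, arXiv preprint (2023).
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
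3. L. Breiman, *On some limit theorems similar to the arc-sin law*, Teor. Verojatnost. i Primenen. 10 (1965), 351–360.
4. L. Carleson, *Interpolations by bounded analytic functions and the corona problem*, Ann. of Math. 76 (1962), 547–559.
5. D. M. Cifarelli and E. Regazzini, *Distribution functions of means of a Dirichlet process*, Ann. Statist. 18 (1990), 429–442.
6. J. Deny, *Sur l'équation de convolution $\mu=\mu*\sigma$*, Séminaire Brelot–Choquet–Deny 4 (1959–60), exposé 5.
7. S. Foss and D. Korshunov, *Lower limits and equivalences for convolution tails*, Ann. Probab. 35 (2007), 366–383.
8. P. Kevei and D. M. Mason, *The asymptotic distribution of randomly weighted sums and self-normalized sums*, Electron. J. Probab. 17 (2012), no. 46.
9. P. Kevei and D. M. Mason, *On the Breiman conjecture*, Proc. Amer. Math. Soc. 144 (2016), 4043–4053.
10. J. Lamperti, *An occupation time theorem for a class of stochastic processes*, Trans. Amer. Math. Soc. 88 (1958), 380–387.
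11. Lenzi, preprint on Breiman's conjecture (2026), as cited in [15].
12. G. Letac and M. Piccioni, *Dirichlet curves, convex order and Cauchy distribution*, Bernoulli 24 (2018), 1–29; arXiv:1405.4744.
13. A. Lijoi and E. Regazzini, *Means of a Dirichlet process and multiple hypergeometric functions*, Ann. Probab. 32 (2004), 1469–1495.
14. D. M. Mason and J. Zinn, *When does a randomly weighted self-normalized sum converge in distribution?*, Electron. Commun. Probab. 10 (2005), 70–81.
15. V. Pavlenkov, *Subsequential version of Breiman's conjecture*, arXiv:2610.29551 (2026).
16. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
17. H. Yamato, *Characteristic functions of means of distributions chosen from a Dirichlet process*, Ann. Probab. 12 (1984), 262–267.
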